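\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert#1\Bigr\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Ces}{\mathscr{C}}
\newcommand{\synopsis}[2]{\par\medskip\noindent{\bf Synopsis #1.} {\it #2}\par\medskip}

\begin{document}
\title{The range of the blocking technique}
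\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiwerski and Tomaszewski represented Tandori, down and Ces\`aro spaces as amalgams, for base spaces that are rearrangement invariant or have non-trivial Boyd indices. We show that neither symmetry nor dilations are needed. The Tandori and Ces\`aro spaces over every order continuous Banach function space, and over every Musielak--Orlicz space, are amalgams up to a factor $1+\varepsilon$. Some hypothesis is necessary: for a rearrangement invariant space with the Fatou property and finite upper Boyd index, such a representation survives all weights exactly when the space is locally order continuous. Moreover, the explicit formulas of Kiwerski and Tomaszewski survive all weights, with uniform constants, exactly for spaces with Kalton's shift property. For these spaces we obtain Bennett's factorization of Hardy's inequality.
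\end{abstract}

\maketitle

\section{{\bf Introduction}}

\subsection{Motivation and goal}
Let $X$ be a Banach ideal space on $(0,\infty)$ or $(0,1)$. Its {\it Tandori space} and its {\it Ces\`aro space} are given by the norms
\[
\norm{f}_{\widetilde X}=\Norm{\esssup_{t\geqslant x}\abs{f(t)}}_X,\qquad
\norm{f}_{\Ces X}=\Norm{\frac1x\int_0^x\abs{f(t)}\,dt}_X .
\]
The {\it down space} $X^\downarrow$ is the K\"othe dual of $\widetilde{X^\times}$. The {\it blocking technique} replaces these norms by norms of the form
\begin{equation}\label{eq:block}
\bigl\lVert\{\norm{f\chi_{I_j}}_{L_r}\}_j\bigr\rVert_E ,
\end{equation}
where $\pi=\{I_j\}$ is a partition into intervals, $E$ is a Banach sequence space and $r$ is $\infty$ or $1$. Duals, multipliers, products and interpolation spaces can then be computed block by block. We call the block form \eqref{eq:block} {\it explicit} if $E$ is the space $\E_\pi(X)$ of step functions in $X$.

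Two kinds of results are known. For weighted $L_p$ spaces, one adapts the partition to the weight. This is the subject of Grosse-Erdmann's book \cite{GE} and of the discretization method in \cite{GHS,GP,KMT}. For abstract spaces, the main result of Kiwerski and Tomaszewski \cite[Synopsis~1 and Section~4.4]{KT} says that, with $\Delta_j=[2^j,2^{j+1})$,
\begin{equation}\label{eq:KT}
\norm{f}_{\widetilde X}\approx\Norm{\sum_{j\in\mathbb Z}\norm{f\chi_{\Delta_j}}_{L_\infty}\chi_{\Delta_j}}_X,\quad
\norm{f}_{\Ces X}\approx\Norm{\sum_{j\in\mathbb Z}2^{-j}\norm{f\chi_{\Delta_j}}_{L_1}\chi_{\Delta_j}}_X ,
\end{equation}
together with the dual formula for $X^\downarrow$. There $X$ is a space on $(0,\infty)$ with the Fatou property. It either has non-trivial Boyd indices or is rearrangement invariant (r.i.), with $\alpha_X>1$ in the second formula. These assumptions exclude general weights even for $L_p$. The unit interval is left open in \cite[Section~8.6]{KT}. This leads to the following

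\begin{question}
Does the blocking technique work for every Banach ideal space, once the partition is adapted to the space? When is the resulting block form explicit?
\end{question}

\subsection{Results}
In this summary, the spaces $\widetilde X$, $\Ces X$ and their weighted versions are always assumed to contain a strictly positive function. Our main result is the following (see Theorem~\ref{thm:main}).

\synopsis{1. Blocking technique}{Let $X$ be an order continuous Banach ideal space or a Musielak--Orlicz space, on $(0,\infty)$ or $(0,1)$. For every $\varepsilon>0$, each of $\widetilde X$ and $\Ces X$ has a norm in the block form that is $(1+\varepsilon)$-equivalent to its own. The same is true for $X^\downarrow$ if $X^\times$ satisfies the hypothesis.}

As a consequence, every Tandori space over an order continuous space is, after a change of variable, almost isometric to a Tandori space over an r.i.\ space (Corollary~\ref{cor:transfer}).

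One would like to drop the hypothesis altogether. This is impossible, and for the r.i.\ spaces with non-trivial Boyd indices considered in \cite{KT} we find the exact condition (see Theorem~\ref{thm:sharp}).

\synopsis{2. Sharpness}{Let $X$ be an r.i.\ space with the Fatou property and $\beta_X<\infty$. Then $\widetilde{X(w)}$ has a block form for every weight $w$ if, and only if, the restriction of $X$ to $(0,1)$ is order continuous. The same holds for $\Ces(X(w))$. Allowing arbitrary measurable sets as blocks does not change the answer.}

For example, there is a weighted weak $L_p$ space whose Ces\`aro space is not an amalgam of $L_1$ spaces over any partition. The second half of the question is answered by Theorems~\ref{thm:shift} and~\ref{thm:Lp}.

\synopsis{3. Explicit block forms}{Let $X$ have the Fatou property. The spaces $\widetilde{X(w)}$ and $\Ces(X(w))$ have explicit block forms for all weights $w$, with constants independent of $w$, if, and only if, $X$ has the shift property. If $X$ is order continuous, either family of spaces alone gives the same criterion. Among r.i.\ spaces on $(0,\infty)$ only the $L_p$ spaces qualify, even if the constants may depend on $w$.}

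In particular, the sequence space in Synopsis~1 cannot in general be $\E_\pi(X)$. We also give a necessary and sufficient condition for a block form on a prescribed partition (Proposition~\ref{prop:fixed}). It yields \eqref{eq:KT} without the Fatou property and with only one index condition for each formula, as well as the analogue on $(0,1)$. Finally, $\Ces X=X\odot M(X,\Ces X)$ for all spaces with the Fatou and shift properties (Corollary~\ref{cor:fact}). This fails for $L_{p,\infty}$, which answers the question in \cite[Section~8.1]{KT}. We treat function spaces only.

\subsection{Overview of the key ideas}
A block form exists when decreasing functions can be rounded up to step functions at a bounded cost. Replace a decreasing function by one whose values form a geometric progression. Each value then spoils at most one block, and large values cannot occur far to the right. So a single fine partition makes the errors summable for the whole unit ball at once.

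Without order continuity, arbitrarily short intervals can carry a fixed amount of norm. We build a weight that does this along every branch of a tree of rational intervals. The tree is coded so that each interval determines its predecessors, a device borrowed from Maurey and Rosenthal \cite{MR}. Every partition is then defeated by one branch.

The shift property was introduced for sequence spaces by Kalton \cite{Ka}, in his work on Calder\'on couples. We show that it is exactly what the classical discretization along level sets needs. For earlier work on Hardy-type operators in Banach lattices, under convexity and concavity assumptions, see Berezhnoi \cite{Ber}.

\section{{\bf Toolbox}}

\subsection{Notation and terminology}
Throughout, $\Omega=(a,b)$ with $-\infty\leqslant a<b\leqslant\infty$ carries Lebesgue measure, and $X$ is a Banach ideal space on $\Omega$ containing a strictly positive function. We put $\norm f_X=\infty$ for $f\notin X$. ``Decreasing'' means non-negative and non-increasing. The {\bf Fatou property} means that $0\leqslant f_n\uparrow f$ implies $\norm{f_n}_X\uparrow\norm f_X$. A {\bf weight} is a measurable function $w\colon\Omega\to(0,\infty)$, and $\norm f_{X(w)}=\norm{fw}_X$.

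We write $f^\star$ for the decreasing rearrangement, $f^{\star\star}(t)=\frac1t\int_0^tf^\star$ and $D_sf(t)=f(t/s)$. An r.i.\ space on $\Omega$ is identified with its copy on $(0,\abs\Omega)$. For the Boyd indices, $\beta_X<\infty$ means that $\norm{D_{2^{-n}}}_{X\to X}$ decays geometrically, and $\alpha_X>1$ means that $2^{-n}\norm{D_{2^n}}_{X\to X}$ does. See \cite{BS} for the general theory.

\subsection{Spaces related to decreasing functions}
For $1\leqslant r\leqslant\infty$ define the space $X^{[r]}$ by
\[
P_rf(x)=\norm{f\chi_{(x,b)}}_{L_r},\qquad \norm f_{X^{[r]}}=\norm{P_rf}_X .
\]
Then $X^{[\infty]}=\widetilde X$. The reflection $x\mapsto-x$ turns $\Ces X$ into $Z^{[1]}$, where $Z$ is the mirror image of $X(1/x)$. Hence results on $X^{[r]}$ for general $\Omega$ cover both Tandori and Ces\`aro spaces.

Put $\varphi_X(t)=\norm{\chi_{(a,t)}}_X$. We call $X$ {\bf admissible} if $\varphi_X$ is finite on $\Omega$. This says exactly that $X^{[r]}$ contains a strictly positive function. A weight $w$ is admissible if $X(w)$ is.

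\subsection{Block forms}
A {\bf partition} $\pi=\{I_j\}$ divides $\Omega$ into consecutive {\bf blocks} $I_j=(t_j,t_{j+1}]\cap\Omega$, indexed by an interval of integers. Put
\[
\norm\xi_{\E_\pi(X)}=\Norm{\sum_j\xi_j\chi_{I_j}}_X,\qquad
\xi_j(f)=\norm{f\chi_{I_j}}_{L_r},\qquad
S_rf=\sum_j\xi_j(f)\chi_{I_j}.
\]
The space $X^{[r]}$ has a {\bf block form} on $\pi$ with {\bf distortion} $K$ if, for some Banach sequence space $E$ and all $f$,
\[
\norm f_{X^{[r]}}\leqslant\norm{\xi(f)}_E\leqslant K\norm f_{X^{[r]}} .
\]
It has an {\bf explicit block form} with constant $K$ if
\begin{equation}\label{eq:explicit}
K^{-1}\norm{S_rf}_X\leqslant\norm f_{X^{[r]}}\leqslant K\norm{S_rf}_X .
\end{equation}

\begin{remark}[Down spaces]\label{rem:down}
Let $X^\times$ be admissible. The norm $\norm f_{X^\downarrow}$ is the supremum of $\int\abs fg$ over decreasing $g$ with $\norm g_{X^\times}\leqslant1$. Since $\abs h\leqslant P_\infty h$, the space $X^\downarrow$ is isometrically the K\"othe dual of $\widetilde{X^\times}$ (cf.\ \cite{Si}), and $\widetilde{X^\times}$ has the Fatou property. The K\"othe dual of $(\bigoplus L_r(I_j))_E$ is $(\bigoplus L_{r'}(I_j))_{E^\times}$, where $1/r+1/r'=1$ (see \cite[Section~4.1]{KT}). Thus $X^\downarrow$ has a block form with $r=1$ exactly when $\widetilde{X^\times}$ has one, with the same partition and distortion.
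\end{remark}

\section{{\bf Blocking technique via rounding}}

\subsection{A prescribed partition}
The operator $S_\infty$ rounds a decreasing function up to a step function. Let
\[
\rho=\rho_\pi(X)=\sup\{\norm{S_\infty g}_X\colon g\text{ decreasing},\ \norm g_X\leqslant1\}.
\]
Define $(T_r\xi)_j=\norm{\{\xi_k\}_{k\geqslant j}}_{\ell_r}$, and let $\tau\leqslant\infty$ be the norm of $T_r$ on $\E_\pi(X)$. Let $\G$ be the sequence space with the norm $\norm\xi_\G=\norm{T_r\xi}_{\E_\pi(X)}$.

\begin{proposition}[Criterion]\label{prop:fixed}
If $\rho<\infty$, then
\begin{equation}\label{eq:G}
\norm f_{X^{[r]}}\leqslant\norm{\xi(f)}_\G\leqslant\rho\norm f_{X^{[r]}} .
\end{equation}
If also $\tau<\infty$, then $\rho^{-1}\norm{S_rf}_X\leqslant\norm f_{X^{[r]}}\leqslant\tau\norm{S_rf}_X$.

Conversely, let $X$ have the Fatou property. Then every block form on $\pi$ has distortion at least $\rho$, and an explicit block form on $\pi$ forces $\rho,\tau<\infty$.
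\end{proposition}

\begin{proof}
We have $P_rf\leqslant S_\infty P_rf=\sum_j(T_r\xi(f))_j\chi_{I_j}$ and $\xi(f)\leqslant T_r\xi(f)$. This proves the first two assertions.

Suppose there is a block form with distortion $K$, and let $f\in X^{[r]}$. Choose $f_n$ with $\xi(f_n)=\xi(f)$, whose supports in each block move towards its right end as $n\to\infty$. Then $\norm{P_rf_n}_X\leqslant K\norm{P_rf}_X$ and $P_rf_n\to S_\infty P_rf$ almost everywhere. By the Fatou property, $\norm{S_\infty P_rf}_X\leqslant K\norm{P_rf}_X$.

Any decreasing function is almost everywhere an increasing limit of bounded, Lipschitz, decreasing functions vanishing near $b$. These are of the form $P_rf$, and $S_\infty$ preserves increasing limits. Hence $\rho\leqslant K$. Finally, \eqref{eq:explicit} gives $\rho\leqslant K^2$, and together with \eqref{eq:G} it gives $\tau\leqslant\rho K$.
\end{proof}

\subsection{The half-line and the unit interval}
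We first recover \eqref{eq:KT}. The Fatou property is not used in this subsection, and operator norms are taken on $X$.

\begin{corollary}[Dyadic blocks]\label{cor:dyadic}
Let $\Omega=(0,\infty)$ and $t_j=2^j$, and let $D_2$ and $D_{1/2}$ be bounded on $X$.
\begin{enumerate}
\item[(a)] The first formula in \eqref{eq:KT} holds if $\sum_{n\geqslant0}\norm{D_{2^{-n}}}<\infty$.
\item[(b)] It also holds if $X$ is r.i., with constant $\norm{D_2}$. For $X=L_p$ this constant is best possible in both directions.
\item[(c)] The second formula holds if $\sum_{n\geqslant0}2^{-n}\norm{D_{2^n}}<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
For decreasing $g$ we have $S_\infty g\leqslant D_2g$, so $\rho\leqslant\norm{D_2}$. Let $s\geqslant0$ be a step function. Then $P_\infty s\leqslant\sum_nD_{2^{-n}}s$, which gives (a). Also $\abs{\{P_\infty s>\lambda\}}\leqslant2\abs{\{s>\lambda\}}$, so $\tau\leqslant\norm{D_2}$ in (b). Sharpness follows by testing on $\chi_{(1,2)}$ and on $\chi_{(0,1+\delta)}$ with $\delta\to0$.

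For (c) apply the mirror image of Proposition~\ref{prop:fixed} to $X(1/x)$. For increasing $F\geqslant0$ we have $S_\infty F(x)\leqslant F(2x)$, so $\rho\leqslant2\norm{D_{1/2}}$. The operator $T_1$ now sends $s$ to $\sum_nD_{2^n}s$, so $\tau\leqslant\sum_n2^{-n}\norm{D_{2^n}}$.
\end{proof}

\begin{corollary}[Ces\`aro spaces on $(0,1)$]
Let $X$ be an r.i.\ space on $(0,1)$. For $k\geqslant1$ put $J_k=(2^{-k-1},2^{-k})$ and $J_k'=1-J_k$. Then $\Ces X$ has a block form on these intervals with distortion $4$. If $1<\alpha_X\leqslant\beta_X<\infty$, then
\[
\norm f_{\Ces X}\approx\Norm{\sum_{k\geqslant1}\bigl(2^k\norm{f\chi_{J_k}}_{L_1}\chi_{J_k}+\norm{f\chi_{J_k'}}_{L_1}\chi_{J_k'}\bigr)}_X .
\]
\end{corollary}

\begin{proof}
Let $h$ be the increasing homeomorphism that maps each block affinely onto the next. Then $h(x)\leqslant2x$ and $h'\geqslant1/2$. In particular, composition with $h$ has norm at most $2$ on $X$. Since $S_\infty F\leqslant F\circ h$ for increasing $F\geqslant0$, we get $\rho\leqslant4$ for $X(1/x)$.

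If a step function $s\geqslant0$ is supported in $(0,1/2)$, its image under $T_1$ is at most $\sum_nD_{2^n}s$. For step functions supported in $(1/2,1)$, the reflection $x\mapsto1-x$ turns $T_1$ into $\sum_nD_{2^{-n}}$. Hence $\tau\leqslant\sum_n2^{-n}\norm{D_{2^n}}+2\sum_n\norm{D_{2^{-n}}}$.
\end{proof}

The blocks accumulating at $1$ correspond to the weight $1/(1-x)$ in Le\'snik and Maligranda's description of $(\Ces X)^\times$ on $(0,1)$ \cite{LM}.

\subsection{Block form representations}
The following notion treats order continuous and Musielak--Orlicz spaces together.

\begin{definition}[Tame spaces]
The space $X$ is {\bf tame} if there is a functional $m$, defined on non-negative measurable functions and with values in $[0,\infty]$, such that
\begin{enumerate}
\item[(m1)] $\norm f_X=\inf\{\lambda>0\colon m(\abs f/\lambda)\leqslant1\}$;
\item[(m2)] $m(\theta f)\leqslant\theta m(f)$ for $0<\theta\leqslant1$, and $m(f)\leqslant\sum_nm(f_n)$ whenever $f\leqslant\sup_nf_n$ for a finite or countable family;
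\item[(m3)] if $[s,t]\subset\Omega$, $c>0$ and $m(c\chi_{(s,u)})\leqslant1$ for all $u<t$, then $m(c\chi_B)\to0$ as $\abs B\to0$, uniformly over intervals $B\subset(s,t)$.
\end{enumerate}
\end{definition}

An admissible order continuous space is tame, with $m=\norm\cdot_X$. Every Musielak--Orlicz space with the Luxemburg norm is tame, with $m(f)=\int_\Omega\Phi(t,f(t))\,dt$. Here (m3) follows from monotone convergence and the absolute continuity of the integral, so no $\Delta_2$ condition is needed. Weighted $L_\infty$ spaces and variable Lebesgue spaces with unbounded exponents are included.

\begin{theorem}[Block form representation]\label{thm:main}
Let $X$ be admissible and tame, and let $\varepsilon>0$. There is a partition $\pi$, indexed by $\mathbb Z$, with $\rho_\pi(X)\leqslant1+\varepsilon$. Consequently, for all $1\leqslant r\leqslant\infty$ and all $f$,
\[
\norm f_{X^{[r]}}\leqslant\bigl\lVert\{\norm{f\chi_{I_j}}_{L_r}\}_{j\in\mathbb Z}\bigr\rVert_\G\leqslant(1+\varepsilon)\norm f_{X^{[r]}} .
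\]
\end{theorem}

\begin{proof}
Fix $\lambda>1$ and $\eta>0$.

{\bf Step 1. The partition.} For $k\in\mathbb Z$ let $A_k=\{t\in\Omega\colon\lambda^{k-1}\leqslant\varphi_X(t)<\lambda^k\}$. These sets are intervals, possibly empty or degenerate, and each compact subset of $\Omega$ meets finitely many of them. For $u\in A_k$ we have $m(\lambda^{-k}\chi_{(a,u)})\leqslant1$. Take any partition indexed by $\mathbb Z$, add the endpoints of the $A_k$, and subdivide each block finitely using (m3). We obtain a partition in which every block $I$ has its interior in some $A_k$ and satisfies
\begin{equation}\label{eq:fine}
m(\lambda^{-k}\chi_I)\leqslant\eta2^{-\abs k}.
\end{equation}

{\bf Step 2. A pointwise estimate.} Let $g$ be decreasing with $\norm g_X<1$. For $n\in\mathbb Z$ let $s_n=\sup\{t\colon g(t)>\lambda^{-n}\}$, where $\sup\emptyset=a$. Let $N$ be the set of those $n$ for which $s_n$ is interior to a block, and call that block $B_n$. We claim that
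\begin{equation}\label{eq:pointwise}
\lambda^{-1}S_\infty g\leqslant\max\Bigl\{g,\ \sup_{n\in N}\lambda^{-n}\chi_{B_n}\Bigr\}\quad\text{almost everywhere.}
\end{equation}
Indeed, take a block $I$ on which $g$ does not vanish, and choose $n$ with $\lambda^{-n}<\esssup_Ig\leqslant\lambda^{1-n}$. Then $s_n>\inf I$. So either $g>\lambda^{-n}$ on the interior of $I$, or $n\in N$ and $I=B_n$. Both cases give \eqref{eq:pointwise} on $I$.

{\bf Step 3. Summation.} Let $n\in N$ and $s_n\in A_k$. Then
\[
\lambda^{k-1-n}\leqslant\lambda^{-n}\varphi_X(s_n)\leqslant\norm g_X<1,
\]
so $n\geqslant k$. By \eqref{eq:fine} and (m2), $m(\lambda^{-n}\chi_{B_n})\leqslant\lambda^{k-n}\eta2^{-\abs k}$. Since $m(g)\leqslant1$, we obtain
\[
m(\lambda^{-1}S_\infty g)\leqslant1+\eta\sum_{k\in\mathbb Z}2^{-\abs k}\sum_{n\geqslant k}\lambda^{k-n}=1+\frac{3\eta\lambda}{\lambda-1}\eqqcolon\kappa .
\]
By (m1) and (m2), $\norm{S_\infty g}_X\leqslant\lambda\kappa$. Choose $\lambda$, and then $\eta$, so that $\lambda\kappa\leqslant1+\varepsilon$, and apply \eqref{eq:G}.
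\end{proof}

\begin{remark}[About Theorem~\ref{thm:main}]
Refining $\pi$ does not increase $\rho_\pi(X)$. So finitely many admissible tame spaces have block forms on a common partition. The formulas for interpolation spaces, multipliers and products of amalgams from \cite[Sections~5.1, 6.1 and~6.3]{KT} therefore apply to them.
\end{remark}

\subsection{Back to rearrangement invariant spaces}
For decreasing $g$, let $g^+$ be the step function whose value on $I_{j+1}$ is $\esssup_{I_j}g$. It is zero on the first block, if there is one.

\begin{lemma}\label{lem:plus}
If $X$ is admissible and order continuous and $\rho<\infty$, then $\norm{g^+}_X\leqslant\rho^2\norm g_X$ for all decreasing $g$.
\end{lemma}

\begin{proof}
Let $g\in X$ and $\delta>0$. Extend each step of $S_\infty g$ slightly into the next block, so that the added pieces have total norm less than $\delta$. The resulting decreasing function $g_1$ satisfies $\norm{g_1}_X\leqslant\rho\norm g_X+\delta$ and $g^+\leqslant S_\infty g_1$.
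\end{proof}

\begin{corollary}[Change of variable]\label{cor:transfer}
Let $X$ be admissible and order continuous, and let $\varepsilon>0$. There are an r.i.\ Banach space $Y$ on $(0,\infty)$ and an increasing, piecewise affine bijection $W\colon\Omega\to(0,\infty)$ such that, for every $r$, the map $f\mapsto(f\circ W)(W')^{1/r}$ is a $(1+\varepsilon)$-isomorphism of $Y^{[r]}$ onto $X^{[r]}$.
\end{corollary}

\begin{proof}
Take $\pi$ from Theorem~\ref{thm:main} and $A>\rho^2$. Let $W$ be affine on blocks with $W(t_j)=A^j$, and put $\norm f_Y=\norm{f^{\star\star}\circ W}_X$. This defines a space of the real $K$-method for $(L_1,L_\infty)$, hence an r.i.\ Banach space. For decreasing $g$ on $(0,\infty)$ we have
\[
g\leqslant g^{\star\star}\leqslant\sum_{k\geqslant1}A^{1-k}D_{A^k}g
\qquad\text{and}\qquad(D_Ag)\circ W\leqslant(g\circ W)^+ .
\]
Iterating Lemma~\ref{lem:plus} gives
\[
\norm{g\circ W}_X\leqslant\norm g_Y\leqslant\frac{\rho^2}{1-\rho^2/A}\norm{g\circ W}_X .
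\]
Take $\rho$ close to $1$ and $A$ large, and note that $P_r\bigl((f\circ W)(W')^{1/r}\bigr)=(P_rf)\circ W$.
\end{proof}

\section{{\bf Spaces without a block form}}

An r.i.\ space $X$ is {\bf locally order continuous} if $\norm{u^\star\chi_{(0,\delta)}}_X\to0$ as $\delta\to0$, for every $u\in X$. Equivalently, its restriction to a bounded interval is order continuous.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $X$ be an r.i.\ space on $\Omega$ with the Fatou property and $\beta_X<\infty$, and let $1\leqslant r\leqslant\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is locally order continuous.
\item[(b)] For every admissible weight $w$ and every $\varepsilon>0$, the space $X(w)^{[r]}$ has a block form with distortion $1+\varepsilon$.
\item[(c)] For every admissible weight $w$ there are a countable decomposition $\{A_k\}$ of $\Omega$ into measurable sets, a weight $\omega$ and a Banach sequence space $E$ such that
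\begin{equation}\label{eq:any}
\norm f_{X(w)^{[r]}}\approx\bigl\lVert\{\norm{f\omega\chi_{A_k}}_{L_r}\}_k\bigr\rVert_E .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
For $B\subset(a,t)$ we have $\norm{w\chi_B}_X\leqslant\norm{(w\chi_{(a,t)})^\star\chi_{(0,\abs B)}}_X$. Thus (a) makes $X(w)$ tame, with $m$ equal to the norm, and (b) follows from Theorem~\ref{thm:main}. Clearly (b) implies (c).

Suppose that (a) fails. Then there is $u=u^\star\in X$ with $\norm{u\chi_{(0,\delta)}}_X>1$ for all $\delta>0$. We construct a weight that violates (c).

{\bf Step 1. Chains.} Fix points $a=p_0<p_1<\cdots$ tending to $b$, and put $W_l=(p_l,p_{l+1})$. Let $\mathcal Q$ be the countable family of non-degenerate compact intervals with rational endpoints that lie in some $W_l$. Choose an injection $\theta\colon\mathcal Q\to\mathbb N$ with $\theta(Q)>l$ whenever $Q\subset W_l$. A {\it chain} is a finite sequence $\gamma=(Q_1,\dots,Q_n)$ in $\mathcal Q$ with $Q_{i+1}\subset W_{\theta(Q_i)}$ for $i<n$. A chain has at most one member in each $W_l$.

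Let $\gamma$ be a chain with $Q_i\subset W_{l_i}$. We claim that
\begin{equation}\label{eq:coding}
\text{every chain has at most one member in }\bigcup_iW_{l_i}\text{ that is not a member of }\gamma .
\end{equation}
Indeed, let $i$ be the largest index such that a chain $\gamma'$ has a member in $W_{l_i}$. If $i>1$ and this member has a predecessor $Q$, then $\theta(Q)=l_i=\theta(Q_{i-1})$, so $Q=Q_{i-1}$. Continuing backwards, we see that all members of $\gamma'$ in $W_{l_1},\dots,W_{l_{i-1}}$ belong to $\gamma$.

{\bf Step 2. The weight.} Enumerate the chains. By the Fatou property we can choose successively pairwise disjoint intervals $(\delta_\gamma',\delta_\gamma)$, with $\delta_\gamma'>0$, such that $u_\gamma=u\chi_{(\delta_\gamma',\delta_\gamma)}$ has norm at least $1$ and $\delta_\gamma<\abs Q$ for all $Q\in\gamma$. For $Q\in\gamma$ let $u_{\gamma,Q}$ be a translate of $u_\gamma$ supported in $Q$.

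The distribution function of a supremum is at most the sum of the distribution functions. Therefore, if $\mathcal S$ is a set of pairs $(\gamma,Q)$ in which no chain occurs twice, then
\begin{equation}\label{eq:select}
\Norm{\sup_{(\gamma,Q)\in\mathcal S}u_{\gamma,Q}}_X\leqslant\norm u_X .
\end{equation}
Fix a strictly positive $e\in X$, and put
\[
v=e+\sup_{\gamma,\,Q\in\gamma}u_{\gamma,Q},\qquad
w=\sum_{l\geqslant0}2^{l^2}v\chi_{W_l},\qquad
M=\norm e_X+\norm u_X .
\]
By \eqref{eq:select}, $\norm{v\chi_{W_l}}_X\leqslant M$. So $w$ is an admissible weight, and
\begin{equation}\label{eq:tail}
2^{-l^2}\norm{w\chi_{(a,p_l)}}_X\leqslant4^{1-l}M\qquad(l\geqslant1).
\end{equation}

{\bf Step 3. Two functions with comparable blocks.} Suppose that \eqref{eq:any} holds. For each $l\geqslant1$ choose a set $C_l\subset W_l$ of positive measure that lies in a single $A_k$ and on which $\omega$ varies by a factor of at most $2$. Choose $Q^{(l)}\in\mathcal Q$, inside $W_l$, such that $C_l$ has positive measure on both sides of $Q^{(l)}$.

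Fix $n$, and define a chain $\gamma=(Q_1,\dots,Q_n)$ by $l_1=1$, $Q_i=Q^{(l_i)}$ and $l_{i+1}=\theta(Q_i)$. Let $f_i^-$ and $f_i^+$ have $L_r$-norm $2^{-l_i^2}$ and be supported in $C_{l_i}$, to the left and to the right of $Q_i$ respectively. Put $f^\pm=\sum_{i\leqslant n}f_i^\pm$. Then $\norm{f^+\omega\chi_{A_k}}_{L_r}\leqslant2\norm{f^-\omega\chi_{A_k}}_{L_r}$ for all $k$. Hence
\begin{equation}\label{eq:pm}
\norm{wP_rf^+}_X\leqslant C\norm{wP_rf^-}_X
\end{equation}
with $C$ independent of $n$.

We have $wP_rf^+\geqslant\sum_iu_{\gamma,Q_i}$, and this sum is equimeasurable with $D_nu_\gamma^\star$. Thus
\[
\norm{wP_rf^+}_X\geqslant1/\norm{D_{1/n}}_{X\to X},
\]
which tends to infinity because $\beta_X<\infty$.

On the other hand, put $L=\bigcup_i(p_{l_i},\min Q_i)$. Then
\[
wP_rf^-\leqslant v\chi_L+\sum_i2^{-l_i^2}w\chi_{(a,p_{l_i})} .
\]
An interval from $\mathcal Q$ that meets $L$ lies in some $W_{l_i}$ and differs from $Q_i$. So \eqref{eq:coding} and \eqref{eq:select} give $\norm{v\chi_L}_X\leqslant M$. Together with \eqref{eq:tail}, this yields $\norm{wP_rf^-}_X\leqslant3M$, which contradicts \eqref{eq:pm} for large $n$.
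\end{proof}

\begin{remark}[About Theorem~\ref{thm:sharp}]
The assumption $\beta_X<\infty$ cannot be omitted, since all weighted Orlicz spaces are tame. By Remark~\ref{rem:down}, if $X$ is r.i.\ with the Fatou property and $\alpha_X>1$, then all non-degenerate spaces $X(w)^\downarrow$ have block forms exactly when $X^\times$ is locally order continuous. This fails for $X=L_{p,1}$ with $1<p<\infty$.
\end{remark}

\section{{\bf Explicit block forms for arbitrary weights}}

In this section $X$ has the Fatou property, and $\norm\cdot$ is its norm.

\subsection{The shift property}
We write $x_1<x_2<\cdots$ if these functions are supported in disjoint intervals arranged from left to right.

\begin{definition}[cf.\ {\cite[Section~2]{Ka}}]
The space $X$ has the {\bf left-shift property} with constant $C\geqslant1$ if $\norm{\sum_ix_i}\leqslant C\norm{\sum_iy_i}$ for all non-zero functions in $X$ with
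\begin{equation}\label{eq:inter}
x_1<y_1<\dots<x_n<y_n,\qquad\norm{x_i}=\norm{y_i}.
\end{equation}
The {\bf right-shift property} is the inequality $\norm{\sum_iy_i}\leqslant C\norm{\sum_ix_i}$. The {\bf shift property} means that both hold.
\end{definition}

Weights do not affect these properties, and reflection exchanges left and right. By the Fatou property, it suffices to test them on non-negative functions supported in compact subintervals of $\Omega$.

\begin{example}[Wiener amalgams and Herz spaces]
For any partition and any $1\leqslant p,q\leqslant\infty$, the space $(\bigoplus L_p(I_j))_{\ell_q}$ has the shift property. Indeed, put the pairs $x_i,y_i$ in disjoint open intervals $H_i$. Over those $i$ for which $H_i$ lies in one block, the two sums have equal norms. Each block meets at most two of the remaining $H_i$. So both remaining sums have norms within a factor $2$ of the $\ell_q$-norm of the corresponding numbers $\norm{x_i}$.
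\end{example}

\begin{lemma}\label{lem:move}
Let $X$ have the shift property with constant $C$, let $\{I_j\}$ be a partition, and let $c_d\geqslant0$. Suppose that $\norm{f\chi_{I_j}}\leqslant\sum_{d\in\mathbb Z}c_d\norm{g\chi_{I_{j+d}}}$ for all $j$, where non-existent blocks are empty. Then
\[
\norm f\leqslant5C^2\sum_d(\abs d+1)c_d\norm g .
\]
\end{lemma}

\begin{proof}
Splitting $f$ proportionally on each block, we may assume that $\norm{f\chi_{I_j}}\leqslant\norm{g\chi_{I_{j+d}}}$ for a single $d$. If $d\neq0$, then within each residue class of $j$ modulo $\abs d+1$ the blocks $I_j$ and $I_{j+d}$ interlace. The shift and Fatou properties give $\norm f\leqslant C(\abs d+1)\norm g$.

If $d=0$, choose $h$ with $\norm{h\chi_{I_j}}=\norm{f\chi_{I_{j-1}}}$ for all $j$. Compare $h$ with $g$, and then $f$ with $h$, by the previous case. A last block, if there is one, contributes at most $\norm g$. Thus $\norm f\leqslant(4C^2+1)\norm g$.
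\end{proof}

\begin{proposition}[Sufficiency]\label{prop:suff}
Let $X$ be admissible and have the shift property with constant $C$. There is a partition on which all spaces $X^{[r]}$ have explicit block forms, with a constant depending only on $C$.
\end{proposition}

\begin{proof}
Write $\varphi=\varphi_X$, with $\varphi(a)=0$ and $\varphi(b)=\norm{\chi_\Omega}$. Since $\varphi$ is left-continuous, the non-empty sets $\{2^k<\varphi\leqslant2^{k+1}\}$ form a partition. Call such a block $(s,t]$ {\it short} if $\varphi(t)<\sqrt2\varphi(s)$. In that case $2^{k-1/2}<\varphi(s)\leqslant2^k$, so the preceding block has level $k-1$ and is not short. Merge every short block with its predecessor. For the new partition, the numbers $\lambda_j=\varphi(t_{j+1})$ satisfy
\begin{equation}\label{eq:levels}
\lambda_j\geqslant\sqrt2\lambda_{j-1},\qquad
\lambda_j/4\leqslant\varphi\leqslant\lambda_j\ \text{ on }I_j,\qquad
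\lambda_j/4\leqslant\norm{\chi_{I_j}}\leqslant\lambda_j .
\end{equation}
The last estimate follows from the first by the triangle inequality.

Write $\xi_j=\xi_j(f)$. On $I_j$ we have $P_rf\leqslant\sum_{d\geqslant0}\xi_{j+d}$, so
\[
\norm{\chi_{I_j}P_rf}\leqslant4\sum_{d\geqslant0}2^{-d/2}\norm{\chi_{I_{j+d}}S_rf}.
\]
Conversely, for $0<c<\xi_j$ there is $s\in I_j$ with $P_rf\geqslant c$ on $(a,s)$. Now $\norm{\chi_{(a,s)}}\geqslant\lambda_j/4$, while the part to the left of $I_{j-5}$ has norm at most $\lambda_j/8$. Letting $c\uparrow\xi_j$, we get
\[
\norm{\chi_{I_j}S_rf}\leqslant\lambda_j\xi_j\leqslant8\sum_{d=0}^5\norm{\chi_{I_{j-d}}P_rf}.
\]
Apply Lemma~\ref{lem:move} to both estimates.
\end{proof}

\subsection{Test weights}
Fix a strictly positive $e\in X$ with $\norm e=1$. Let $K\geqslant1$ and $R=4K^2$. Let $c_0<\dots<c_N$ be points of $\Omega$, and let $z_k\geqslant0$ have norm one and support in $(c_{k-1},c_k)$. An admissible weight $w$ is a {\bf test weight} for these data if, for some $\lambda>0$,
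\[
w=\lambda\Bigl(e+\sum_{k=1}^NR^kz_k\Bigr)\ \text{ on }(c_0,c_N)
\qquad\text{and}\qquad\norm{w\chi_{(a,c_0)}}\leqslant\lambda .
\]
For instance, $e+\sum_kR^kz_k$ is a test weight. Since \eqref{eq:explicit} is unchanged by scaling $w$, we take $\lambda=1$ in the next two proofs.

\begin{lemma}\label{lem:test}
If $w$ is a test weight and $X(w)^{[r]}$ has an explicit block form with constant $K$, then $c_1,\dots,c_N$ lie in distinct blocks.
\end{lemma}

\begin{proof}
Let $\varphi=\varphi_{X(w)}$, and let $s<t'<t$ lie in one block $I_j$. Take $f_1$ and $f_2$ of $L_r$-norm one, supported in $(t_j,s)$ and $(t',t)$ respectively. Then $S_rf_1=S_rf_2$, $P_rf_1\leqslant\chi_{(a,s)}$ and $P_rf_2\geqslant\chi_{(a,t')}$. Letting $t'\uparrow t$ gives $\varphi(t)\leqslant K^2\varphi(s)$. But $R^k\leqslant\varphi(c_k)\leqslant2R^k$ for $k\geqslant1$, so $\varphi(c_{k+1})\geqslant2K^2\varphi(c_k)$.
\end{proof}

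\begin{lemma}\label{lem:left}
Let $K\geqslant1$, and let $x_i,y_i\geqslant0$ be compactly supported and satisfy \eqref{eq:inter}. There are data $c_k,z_k$ with the following property. If $w$ is any test weight for them and $X(w)^{[r]}$ has an explicit block form with constant $K$, then $\norm{\sum_ix_i}\leqslant49K^5\norm{\sum_iy_i}$.
\end{lemma}

\begin{proof}
We can write $y_i=y_i'+y_i''$ with $y_i'<y_i''$ and both norms at least $\norm{y_i}/3$. Indeed, by the Fatou property there is a largest $s$ with $\norm{y_i\chi_{(a,s)}}\leqslant\norm{y_i}/3$, and it suffices to cut $y_i$ slightly to the right of $s$.

Let $z_1,\dots,z_{3n}$ be the normalizations of $x_1,y_1',y_1'',\dots,x_n,y_n',y_n''$, and let the points $c_k$ separate them. By Lemma~\ref{lem:test}, the block $B_i$ containing $c_{3i-1}$ lies in $(c_{3i-2},c_{3i})$. Take $f$ supported in $\bigcup_iB_i$ with $\norm{f\chi_{B_i}}_{L_r}=R^{2-3i}\norm{y_i}$. Then
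\[
wP_rf\geqslant\sum_ix_i\qquad\text{and}\qquad
wS_rf\leqslant3R^2\sum_iy_i+e\max_i\norm{y_i}.
\]
Hence $\norm{\sum_ix_i}\leqslant K(3R^2+1)\norm{\sum_iy_i}$.
\end{proof}

\subsection{The characterization}
We say that $X$ has property $(U_r)$ if there is $K$ such that, for every admissible weight $w$, the space $X(w)^{[r]}$ has an explicit block form with constant $K$ on some partition.

\begin{theorem}[Explicit block forms]\label{thm:shift}
Let $X$ have the Fatou property, and let $1\leqslant r,s\leqslant\infty$. Then $X$ has the shift property if, and only if, $X$ has $(U_r)$ and its mirror image has $(U_s)$. If $X$ is also order continuous, the shift property is equivalent to $(U_r)$ alone.
\end{theorem}

The case $r=\infty$, $s=1$ is the one stated in Synopsis~3.

\begin{proof}
The shift property implies both conditions by Proposition~\ref{prop:suff}. By Lemma~\ref{lem:left}, $(U_r)$ implies the left-shift property with constant $C=49K^5$. Applied to the mirror image, the same lemma gives the right-shift property. This proves the first assertion.

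Now let $X$ be order continuous and have $(U_r)$. We must prove the right-shift property. Take compactly supported $x_i,y_i\geqslant0$ satisfying \eqref{eq:inter}. By order continuity we can write $y_i=y_i'+y_i''$ with $y_i'<y_i''$ and $\norm{y_i''}=\norm{y_i}/2$. It suffices to show that
\begin{equation}\label{eq:half}
\Norm{\sum_iy_i'}\leqslant C_K\Norm{\sum_ix_i},
\end{equation}
where $C_K$ depends only on $K$. Indeed, we can then repeat the argument with the pairs $x_i/2$, $y_i''$, and so on, and sum a geometric series.

Let $z_1,\dots,z_{2n}$ be the normalizations of $x_1,y_1'',\dots,x_n,y_n''$. Let $c_{2i-1}$ be the point where $y_i$ was cut, and let $c_{2i}$ separate $y_i$ from $x_{i+1}$. Put
\[
w=e+\sum_kR^kz_k,\qquad g=\max_iR^{1-2i}\norm{x_i}\chi_{(a,c_{2i-1})} .
\]
With $z_k=0$ for $k\leqslant0$, we have
\[
wg\leqslant e\max_i\norm{x_i}+\sum_{d\geqslant0}R^{-d}\sum_i\norm{x_i}z_{2i-1-d}.
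\]
The left-shift property, used on residue classes of $i$ modulo $d+1$, bounds the norm of the inner sum by $C(d+1)\norm{\sum_ix_i}$. As $R\geqslant4$, we get $\norm{wg}\leqslant3C\norm{\sum_ix_i}$.

Take the partition given by $(U_r)$ for $w$. Let $B_i$ be the block following the one that contains $c_{2i-1}$, and put $u_i=R^{1-2i}\norm{x_i}w\chi_{B_i}$. By Lemma~\ref{lem:test}, these blocks exist, they are distinct, and $y_i'<u_i<y_{i+2}'$. Testing \eqref{eq:explicit} on a function supported in $B_i$ gives $K\norm{w\chi_{B_i}}\geqslant R^{2i-1}$. So $\norm{y_i'}\leqslant K\norm{u_i}$.

Moreover, $\sum_iu_i\leqslant wg^+$, and $\rho_\pi(X(w))\leqslant K^2$ by Proposition~\ref{prop:fixed}. We apply the left-shift property to even and odd $i$ separately, and then Lemma~\ref{lem:plus}. This gives
\[
\Norm{\sum_iy_i'}\leqslant2CK\Norm{\sum_iu_i}\leqslant2CK^5\norm{wg}\leqslant6C^2K^5\Norm{\sum_ix_i},
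\]
which is \eqref{eq:half}.
\end{proof}

\begin{theorem}[Rearrangement invariant spaces]\label{thm:Lp}
Let $X$ be an r.i.\ space with the Fatou property on $(0,\infty)$ or $(-\infty,0)$, and let $1\leqslant r\leqslant\infty$. Then $X(w)^{[r]}$ has an explicit block form for every admissible weight $w$ if, and only if, $X=L_p$ for some $1\leqslant p\leqslant\infty$, with equivalent norms.
\end{theorem}

\begin{proof}
The spaces $L_p$ have the shift property. Conversely, assume that all these explicit block forms exist.

Suppose that the left-shift property fails. For each $K\in\mathbb N$ choose a family that violates the inequality of Lemma~\ref{lem:left}. Translate these families so that their intervals $(c_0,c_N)$ are adjacent and run towards the infinite end of $\Omega$. On the $K$-th interval put $w=\lambda_K(e+\sum_kR^kz_k)$, using the data of the $K$-th family. On the remaining bounded interval put $w=1$. Let $\lambda_K$ increase fast enough if $\Omega=(0,\infty)$, and decrease fast enough if $\Omega=(-\infty,0)$. Then $w$ is a test weight for every $K$, which contradicts Lemma~\ref{lem:left}.

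So $X$ has the left-shift property. Disjoint simple functions can be rearranged in any order. Hence $\norm{\sum x_i}\approx\norm{\sum y_i}$ for any two finite disjoint families of simple functions with $\norm{x_i}\approx\norm{y_i}$.

The rest is the classical argument for perfectly homogeneous bases (cf.\ \cite{Zi}). The fundamental function $\phi$ of $X$ satisfies $\phi(nt)\approx\phi(n)\phi(t)$ for $n\in\mathbb N$ and $t>0$. By quasi-concavity, $\phi(st)\approx\phi(s)\phi(t)$ for all $s\geqslant1$, and then for all $s>0$ by taking reciprocals. A function on $\mathbb R$ that is additive up to a bounded error is at bounded distance from an additive one \cite{Hy}. Since $\phi$ is quasi-concave, this gives $\phi(t)\approx t^{1/p}$ for some $1\leqslant p\leqslant\infty$.

If $p=\infty$, then $X=L_\infty$. Otherwise, compare a simple function $f=\sum a_i\chi_{A_i}$, where the $A_i$ are disjoint, with $\sum\chi_{B_i}$, where the $B_i$ are disjoint and $\abs{B_i}=\abs{a_i}^p\abs{A_i}$. We get $\norm f\approx\phi(\sum\abs{B_i})\approx\norm f_{L_p}$. The Fatou property extends this to all $f$.
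\end{proof}

\section{{\bf Factorization}}

As usual, $M(X,Y)$ is the space of pointwise multipliers from $X$ to $Y$, and $X\odot Y$ is the space of products $gh$ with $g\in X$ and $h\in Y$. The next result is a version of Bennett's factorization \cite{Be}. For $L_p$ and weighted $L_p$ spaces see \cite{AM} and \cite{BMM}. The formula for the multipliers is a Muckenhoupt-type condition, of the kind studied for lattices in \cite{Ber}.

\begin{corollary}[Factorization of Hardy's inequality]\label{cor:fact}
Let $X$ be a space on $(0,b)$ with the Fatou and shift properties. Suppose that $\psi(t)=\norm{x^{-1}\chi_{(t,b)}(x)}_X$ is finite for all $t>0$. Then
\[
\Ces X=X\odot M(X,\Ces X)\quad\text{and}\quad
\norm h_{M(X,\Ces X)}\approx\sup_{0<t<b}\psi(t)\norm{h\chi_{(0,t)}}_{X^\times}.
\]
\end{corollary}

\begin{proof}
Denote the supremum by $N(h)$. Since $\norm{gh}_{\Ces X}\geqslant\psi(t)\int_0^t\abs{gh}$, we have $N(h)\leqslant\norm h_{M(X,\Ces X)}$.

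Take the partition and the numbers $\lambda_j$ from Proposition~\ref{prop:suff}, applied to the mirror image of $X(1/x)$. By \eqref{eq:levels} and the Fatou property, $N(h)\approx\sup_j\lambda_j\norm{h\chi_{I_j}}_{X^\times}$. Also $\norm f_{\Ces X}\approx\norm{x^{-1}S_1f}_X$, and the $j$-th block of $x^{-1}S_1f$ has norm comparable to $\lambda_j\norm{f\chi_{I_j}}_{L_1}$. So H\"older's inequality on each block and Lemma~\ref{lem:move} give $\norm{gh}_{\Ces X}\leqslant CN(h)\norm g_X$.

By Lozanovski\u\i's theorem \cite{Lo}, any $F\in L_1$ can be written as $F=gh$ with $\norm g_X\norm h_{X^\times}\leqslant2\norm F_{L_1}$. Given $f\in\Ces X$, apply this on each block. We get $f=gh$ with $\norm{h\chi_{I_j}}_{X^\times}\leqslant1/\lambda_j$ and $\norm{g\chi_{I_j}}_X\leqslant2\lambda_j\norm{f\chi_{I_j}}_{L_1}$. Then $N(h)\leqslant C$, and $\norm g_X\leqslant C\norm f_{\Ces X}$ by Lemma~\ref{lem:move}.
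\end{proof}

\begin{example}
In \cite[Section~8.1]{KT} this factorization is proposed for all r.i.\ spaces with the Fatou property and non-trivial Boyd indices. It fails for $X=L_{p,\infty}(0,\infty)$ with $1<p<\infty$.

Let $1/p+1/q=1$, $A_j=(2^j,2^j+1)$ and $f=\sum_{j\geqslant0}2^{j/q}\chi_{A_j}$. Then $\frac1x\int_0^xf\leqslant Cx^{-1/p}$, so $f\in\Ces X$. Suppose that $f=gh$ with $h\in M(X,\Ces X)$. Since $\psi(t)\approx t^{-1/q}$, testing $h$ on $\chi_{A_j}$ gives $\int_{A_j}\abs h\leqslant C2^{j/q}$. Thus $\abs g\geqslant1/(2C)$ on at least half of each $A_j$, and $g\notin X$.
\end{example}

\section{{\bf Open ends}}

\subsection{Trivial upper Boyd index}
Which r.i.\ spaces with $\beta_X=\infty$ give block forms for all weights? Locally order continuous spaces and Orlicz spaces do, but we have no complete description.

\subsection{One formula instead of two}
We do not know whether $(U_r)$ alone implies the shift property when $X$ is not order continuous.

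\end{document}
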